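\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\Bh}{\hat{B}}
\newcommand{\bj}{\mathrm{bj}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cc}{cc}
\newcommand{\ccb}{\overline{cc}}
\newcommand{\emb}{\mathrm{emb}}
\newcommand{\es}{\varnothing}
\newcommand{\id}{\mathrm{id}}
\newcommand{\La}{\Lambda}
\newcommand{\Lah}{\widehat{\Lambda}}
\newcommand{\la}{\lambda}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\lt}{\tilde{\ell}}
\newcommand{\ol}{\overline}
\newcommand{\om}{\omega}
\newcommand{\Path}{\mathcal{P}}
\newcommand{\pt}{\tilde{p}}
\newcommand{\qt}{\tilde{q}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\rt}{\tilde{r}}
\newcommand{\tj}{\mathrm{tj}}
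\newcommand{\ts}{\mathrm{ts}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vL}{\boldsymbol{L}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Type $D_n^{(1)}$ crystals and rigged configurations]
{A short proof of the bijection between type $D_n^{(1)}$ crystals and rigged
configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schilling proved the fermionic formula of Hatayama et al.\ for tensor products of
the crystals $B^{k,1}$ of type $D_n^{(1)}$ by means of a statistic preserving
bijection between rigged configurations and paths. We give a short proof of this
result, for the same bijection. One linear identity between vacancy numbers shows
that the removal of a minuscule tensor factor is an isomorphism for the raising
operators. Columns and spinors can then be treated on highest weight elements. The
statistics are compared by moving a path through the ground state path of the
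vector representation.
\end{abstract}

\maketitle

\section{Introduction}

Crystal bases describe the representations of a quantum affine algebra at $q=0$,
where the associated solvable lattice models become combinatorial. Let $B$ be a
tensor product of Kirillov--Reshetikhin crystals $B^{r,s}$. The corner transfer
matrix method leads to the one dimensional sum $X(\la,B)$, which counts paths by
their energy. The Bethe Ansatz leads to the fermionic formula $M(\la,B)$, which
counts rigged configurations by their cocharge. Hatayama et
al.~\cite{HKOTY,HKOTT} conjectured that the two agree.

Bijective proofs go back to Kerov, Kirillov and Reshetikhin~\cite{KKR,KR}. Type
$A_n^{(1)}$ was completed in~\cite{KSS}, and tensor powers of $B^{1,1}$ were
treated for all nonexceptional types in~\cite{OSS}. Schilling~\cite{Sch05}
constructed a bijection $\Phi$ for all tensor products of the crystals $B^{k,1}$
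of type $D_n^{(1)}$ and showed that it preserves the statistics. Her proof rests on
the commutation of the maps which remove the leftmost and the rightmost tensor
factor. This is a long case analysis, only outlined in~\cite{Sch05}. The proof also
uses an explicit formula for $f_0$ and several pages of tables of the combinatorial
$R$-matrix and the local energy. The extension to all $B^{r,s}$ by Okado, Sakamoto,
Schilling and Scrimshaw~\cite{OSSS} builds on~\cite{Sch05} and on Sakamoto's
theorem~\cite{Sak} that $\Phi$ commutes with the classical Kashiwara operators.
Scrimshaw~\cite{Scr} gave a uniform treatment of single columns, which again passes
through the commutation of left and right removal. Naoi~\cite{Na} proved $X=M$ in
types $A_n^{(1)}$ and $D_n^{(1)}$ using fusion products, without a bijection.

In this paper we reprove the bijection of~\cite{Sch05}, the preservation of the
statistics and the fermionic formula (Theorems~\ref{thm:bij}, \ref{thm:stat}
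and~\ref{thm:XM}). We use no removal from the right, no duality, no formula for
$f_0$ and no tables. No result on rigged configurations is quoted. Beyond standard
crystal theory, we quote only the classical decomposition and the perfectness of
$B^{k,1}$, with the path realization that perfectness implies.

There are two main steps. First, we allow arbitrary negative riggings. The removal
of a minuscule factor is then a reversible sweep through the lengths of the strings,
and the identity~\eqref{eq:key} shows that it preserves the functions $\ve_a$ and
commutes with the raising operators. Since every element can be raised to a highest
one, questions about the leftmost factors of a long path reduce to paths with at
most two factors. Second, we append a long ground state path of $B^{1,1}$ to a path
in $B$ and move it to the left of $B$. This changes both statistics by constants.
The component in $B$ ends in its ground state, so that only a word in $B^{1,1}$
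remains to be considered.

Several ingredients are known. Box removal along the graph of a minuscule crystal
is due to Okado and Sano~\cite{OSa} and Scrimshaw~\cite{Scr}, who also compared it
with the spinor map of~\cite{Sch05}. The raising operators on rigged configurations
are those of Schilling~\cite{Sch06}. Their commutation with box removal was studied
in~\cite{DS,Sak,Scr}, and a relation between box removal and the $*$-crystal
operators was pointed out in~\cite{SaSc}. Convexity of vacancy numbers is a
standard tool~\cite{KSS}, ground state paths come from~\cite{KMN1}, and
Lemma~\ref{lem:D} is the known behavior of the energy along Demazure
arrows~\cite{FSS,ST}. To our knowledge, the proof of Theorem~\ref{thm:delta} by
means of~\eqref{eq:key}, the reduction in Lemma~\ref{lem:rigid} and the argument of
Section~\ref{sec:stat proof} are new.

Sections~\ref{sec:crystal} and~\ref{sec:crystal D} collect what is needed about
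crystals. The bijection is the subject of Section~\ref{sec:bij}, and the statistics
and the fermionic formula are treated in Section~\ref{sec:stat}.
Appendix~\ref{app:delta} contains the proof of Theorem~\ref{thm:delta}.

\section{Crystal bases}\label{sec:crystal}

Throughout, the type is $D_n^{(1)}$ with $n\ge4$, and we put $I=\{0,1,\dots,n\}$
and $J=I\setminus\{0\}$. The word \emph{classical} refers to the nodes in $J$. We
write $\chi(S)=1$ if the statement $S$ is true and $\chi(S)=0$ otherwise.

\subsection{Tensor products of crystals}
The notation $e_i,f_i,\ve_i,\varphi_i,\wt$ is the usual one. Tensor factors are
ordered as in~\cite{Sch05}, oppositely to Kashiwara. Thus
\begin{equation}\label{eq:tensor}
\ve_i(b_2\otimes b_1)=\max\{\ve_i(b_1),\ \ve_i(b_2)-\langle h_i,\wt(b_1)\rangle\},
\end{equation}
and $e_i$ acts on $b_1$ if the first entry attains the maximum and on $b_2$
otherwise. In other words, $e_i$ acts on $b_2$ when $\ve_i(b_2)>\varphi_i(b_1)$.
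The operator $f_i$ acts on $b_2$ when $\ve_i(b_2)\ge\varphi_i(b_1)$.

\subsection{Precrystals}
A \emph{precrystal} is a set $X$ with a classical weight function $\wt$ and, for
$a\in J$, integers $\ve_a(x)\ge\max\{0,-\langle h_a,\wt(x)\rangle\}$ and elements
$e_ax\in X$ of weight $\wt(x)+\alpha_a$, the latter defined exactly when
$\ve_a(x)>0$. An element is \emph{highest} if all $\ve_a$ vanish on it. A
\emph{morphism} is a map which preserves $\wt$ and the $\ve_a$ and commutes with
the $e_a$. The inverse of a bijective morphism is a morphism. If $B$ is a classical
crystal, the rule~\eqref{eq:tensor} makes $B\otimes X$ a precrystal. This
construction is associative and compatible with morphisms in both factors.

\subsection{Combinatorial $R$-matrix}
For crystals $B_1,B_2$ of the form $B^{k,1}$ there is a unique isomorphism of affine
crystals $R:B_2\otimes B_1\to B_1\otimes B_2$. There is also a local energy
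$H:B_2\otimes B_1\to\Z$, constant on classical components, such that
\begin{equation}\label{eq:H}
H(e_0b)-H(b)=\begin{cases}
1&\text{if $e_0$ acts on the left factor of both $b$ and $R(b)$,}\\
-1&\text{if $e_0$ acts on the right factor of both $b$ and $R(b)$,}\\
0&\text{otherwise;}\end{cases}
\end{equation}
see~\cite{KMN1,HKOTT}. It is normalized to vanish on the element of maximal weight.
The display defining $H$ in~\cite[Section 5]{Sch05} has the opposite sign, but the
values of $H$ computed and used there are those of~\eqref{eq:H}.

\section{The crystals $B^{k,1}$ of type $D_n^{(1)}$}\label{sec:crystal D}

\subsection{Dynkin data}
Let $\epsilon_1,\dots,\epsilon_n$ be orthonormal for the form $(\cdot\mid\cdot)$.
The classical simple roots are $\alpha_a=\epsilon_a-\epsilon_{a+1}$ for $a<n$ and
$\alpha_n=\epsilon_{n-1}+\epsilon_n$, and $e_0$ lowers the classical weight by
$\epsilon_1+\epsilon_2$. Let $Q_+=\sum_{a\in J}\Z_{\ge0}\alpha_a$, let $W$ be the
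classical Weyl group, and let $\La_a$ be the classical fundamental weights. Put
$\om_m=\epsilon_1+\dots+\epsilon_m$. Then $\om_0=0$, $\om_m=\La_m$ for
$1\le m\le n-2$, and $\om_{n-1}=\La_{n-1}+\La_n$.

\subsection{Minuscule crystals and columns}
For $\om\in\{\La_1,\La_{n-1},\La_n\}$ we identify $B(\om)$ with the orbit $W\om$.
Every root pairs with $\gamma\in W\om$ to $0$ or $\pm1$, and
$f_a\gamma=\gamma-\alpha_a$ is defined exactly when $(\alpha_a\mid\gamma)=1$. The
elements $\epsilon_i$ and $-\epsilon_i$ of $V=B(\La_1)$ are also written as letters
$i$ and $\ol i$, with the partial order
\[
1<2<\dots<n-1<\{n,\ol n\}<\ol{n-1}<\dots<\ol1,
\]
in which $n$ and $\ol n$ are incomparable. The component of $1\otimes1$ in
$V\otimes V$ consists of the $c'\otimes c$ with $c'\le c$, see~\cite{KN}. Hence for
$1\le k\le n-1$ the \emph{columns}
\[
\Bh^{k,1}=\{c_k\otimes\dots\otimes c_1\mid c_{j+1}\not\le c_j\text{ for all }j\}
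\]
form a union of classical components of $V^{\otimes k}$.

\begin{lemma}\label{lem:highest}
The highest elements of $\Bh^{k,1}$ are the words
$u_m=\ol{m+1}\cdots\ol p\,p\cdots21$ of weight $\om_m$, where $0\le m\le k$ and
$k+m=2p$ is even. For $k\le n-2$ the highest elements of $V\otimes\Bh^{k,1}$ are the
$c\otimes u_m$ with $c\in\{1,m+1,\ol m\}$, where $\ol m$ is omitted for $m=0$. Such
an element is a column if and only if $c>k$.
\end{lemma}
\begin{proof}
Assume the first statement for some $k\le n-2$; it is clear for $k=1$. The element
$c\otimes u_m$ is highest when $\ve_a(c)\le\chi(a=m)$ for all $a\in J$, which gives
the listed letters. The leftmost letter of $u_m$ is $k$ for $m=k$ and $\ol{m+1}$
otherwise. So $c\otimes u_m$ is a column exactly when $c=\ol m$ or $c=m+1=k+1$. This
proves the other statements for $k$ and the first one for $k+1$.
\end{proof}

\subsection{Affine crystals}
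We quote the following two facts.
\begin{enumerate}
\item[(A)] Classically, $B^{k,1}\cong B(\om_k)\oplus B(\om_{k-2})\oplus\cdots$ for
$k\le n-2$, and $B^{k,1}\cong B(\La_k)$ for $k=n-1,n$; see~\cite{KMN2,Ko}.
\item[(B)] The crystal $B^{k,1}$ is perfect of level one; see~\cite{KMN2,Ko}
and~\cite[Theorem 1.2]{FOS}. By~\cite{KMN1}, for every dominant affine weight $\Lah$
of level one there is therefore another such weight $\Lah'$ with
$B^{k,1}\otimes B(\Lah)\cong B(\Lah')$.
\end{enumerate}
By (A) and Lemma~\ref{lem:highest} there is a unique classical isomorphism
$B^{k,1}\cong\Bh^{k,1}$ for $k\le n-2$. We identify the two crystals, as is done
in~\cite{Sch05}. In particular $V=B^{1,1}$.

Let $B$ be a tensor product of crystals $B^{k,1}$. Call $b\mapsto e_ib$ a
\emph{step} if $\ve_i(b)>\chi(i=0)$. The steps are exactly the actions of the $e_i$
on the elements $b\otimes u_{\Lah_0}$ of $B\otimes B(\Lah_0)$. By (B) this is the
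crystal of an irreducible highest weight module of level one. Hence:
\begin{enumerate}
\item[(G)] Exactly one element $b^\circ\in B$, the \emph{ground state}, admits no
step, and every element of $B$ can be taken to $b^\circ$ by steps.
\end{enumerate}

\begin{lemma}\label{lem:e0}
Let $b\in B^{k,1}$ with $\ve_0(b)\ge2$. Then $2\le k\le n-2$, and
$b\in B(\om_m)$ and $e_0b\in B(\om_{m-2})$ for some $m\ge2$. Moreover
$\ve_0(u_m)=2$ and $\varphi_0(u_m)=0$ for $m\ge2$.
\end{lemma}
\begin{proof}
The coordinates of all weights of $B^{k,1}$ lie in $[-1,1]$. So $\ve_0(b)\ge2$ holds
exactly when the first two coordinates of $\wt(b)$ equal $1$, and then $\ve_0(b)=2$
and $\varphi_0(b)=0$. This excludes $k=1,n-1,n$. Raise $b$ as far as possible with
$e_3,\dots,e_n$, which commute with $e_0$. For weight reasons $e_1$ and $e_2$ kill
the result, so it is some $u_m$ with $m\ge2$. Thus all $0$-steps starting in
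$B(\om_m)$ end in the component $B(\om_{m'})$ of $e_0u_m$. Since $e_0u_m$ has weight
$\epsilon_3+\dots+\epsilon_m$, we have $m'\ge m-2$. By (G), steps lead from $u_k$ to
the ground state, which is $u_0$ or $u_1$. This is possible only if $m'=m-2$ for
every $m\ge2$.
\end{proof}

Let $g=(\ol1\otimes1)^{\otimes K}$ with $K\ge1$. Define
$T:B\to V^{\otimes2K}\otimes B$ by forming $b\otimes g$ and then moving the letters
to the left of $B$ with $R$-matrices.

\begin{lemma}\label{lem:ground}
The map $T$ sends steps to steps and highest elements to highest elements. For large
$K$ there is a letter $v_1^\circ$ such that every $T(b)$ has the form
$v_{2K}\otimes\dots\otimes v_2\otimes v_1^\circ\otimes b^\circ$.
\end{lemma}
\begin{proof}
We have $\ve_i(g)=\varphi_i(g)=\chi(i=0)$. So
$\ve_i(b\otimes g)=\max\{\chi(i=0),\ve_i(b)\}$, and $e_i$ acts on $b$ whenever
$\ve_i(b)>\chi(i=0)$. This gives the first assertion and shows that $T(b^\circ)$ is
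a ground state. By~\eqref{eq:tensor} its right-hand tails are ground states as well,
so $T(b^\circ)=v_{2K}^\circ\otimes\dots\otimes v_1^\circ\otimes b^\circ$ for certain
letters $v_s^\circ$.

The element $y=v_{s-1}^\circ\otimes\dots\otimes v_1^\circ\otimes b^\circ\otimes
u_{\Lah_0}$ is a highest weight vector of level one, so
$\sum_{i\in I}\varphi_i(y)=1$. We have $\ve_i(v_s^\circ)\le\varphi_i(y)$ for all
$i\in I$, and no letter has all $\ve_i$ equal to zero. Hence equality holds for all
$i$. For any word $w$ we get $\ve_i(w\otimes v_s^\circ)\ge\varphi_i(y)$, so that
$f_i$ applied to $w\otimes v_s^\circ\otimes y$ leaves $y$ unchanged. By induction, if
$b$ is $t<2K$ steps away from $b^\circ$, then $T(b)$ and $T(b^\circ)$ differ only in
their $t$ leftmost letters. As $B$ is finite, the lemma follows.
\end{proof}

\subsection{Paths}
A \emph{product} is a tensor product $B$, possibly empty, of crystals $B^{k,1}$ and
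$\Bh^{n-1,1}$. The latter is an auxiliary classical crystal and occurs only in
Section~\ref{sec:bij}. Let $\vL(B)$ be the sum of the maximal weights $\La_k$ and
$\om_{n-1}$ of the factors. The set $\Path(\la,B)$ of \emph{paths} consists of the
highest elements of $B$ of weight $\la$.

\section{The bijection between paths and rigged configurations}\label{sec:bij}

\subsection{Rigged configurations}
A \emph{string} is a triple $(a,i,y)$ with \emph{node} $a\in J$, \emph{length}
$i\ge1$ and \emph{colabel} $y\in\Z_{\ge0}$. It is \emph{singular} if $y=0$. The
\emph{content} of a collection of strings is the sum of the roots $\alpha_a$ over
its members. Let $\C$ be the set of all finite multisets of strings. For $r\in\C$,
let $M_i=M_i(r)$ be the content of its strings of length $i$.

We write $\C_{\vL}$ for the set $\C$ equipped with the following data, which depend
on a dominant weight $\vL$. Put $P_0=0$ and
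\[
P_i=\vL-\sum_{j\ge1}\min(i,j)M_j\quad(i\ge1),\qquad p_i^{(a)}=(\alpha_a\mid P_i).
\]
The $p_i^{(a)}$ are the \emph{vacancy numbers}. Directly from the definition,
\begin{equation}\label{eq:convex}
2P_i-P_{i-1}-P_{i+1}=\chi(i=1)\vL-M_i\qquad(i\ge1).
\end{equation}
The weight $\wt(r)$ is the value of $P_i$ for large $i$. The \emph{label} of
$(a,i,y)$ is $p_i^{(a)}-y$; it may be negative. Let $\ve_a(r)$ be the least integer
$\ve\ge0$ such that all labels at node $a$ are at least $-\ve$. If $\ve_a(r)>0$, a
string at node $a$ with label $-\ve_a(r)$ is called \emph{low}.

\begin{lemma}\label{lem:min}
We have $p_i^{(a)}\ge-\ve_a(r)$ for all $i\ge0$. If $\ve_a(r)>0$ and $\ell$ is the
least length of a low string at node $a$, the inequality is strict for $i<\ell$.
\end{lemma}
\begin{proof}
Suppose that the minimum of $p_i^{(a)}$ is negative, and let $i$ be the first index
where it is attained. Then $2p_i^{(a)}-p_{i-1}^{(a)}-p_{i+1}^{(a)}<0$.
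By~\eqref{eq:convex} there is a string of length $i$ at node $a$, and its label is
at most $p_i^{(a)}$. Both claims follow.
\end{proof}

The set $\RC(\la,B)$ of \emph{rigged configurations} consists of the
$r\in\C_{\vL(B)}$ of weight $\la$ whose labels are all nonnegative. By
Lemma~\ref{lem:min} their vacancy numbers are nonnegative, so this is the usual
definition. The lengths at node $a$ form the partition $\nu^{(a)}$, and the labels
of the strings of length $i$ at node $a$ form the rigging $J^{(a,i)}$.

\subsection{The bijection $\Phi$}
The following is \cite[Theorem 4.1]{Sch05}. The maps in it are recalled in the next
subsection.

\begin{theorem}\label{thm:bij}
There is a unique family of bijections $\Phi_B:\RC(\la,B)\to\Path(\la,B)$, indexed
by products $B$ and dominant weights $\la$, with the following properties for every
product $B'$.
\begin{enumerate}
\item If $B=B^{1,1}\otimes B'$, then $\lh\circ\Phi_B=\Phi_{B'}\circ\delta$.
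\item If $B=\Bh^{k,1}\otimes B'$ with $2\le k\le n-1$ and
$\tilde B=B^{1,1}\otimes\Bh^{k-1,1}\otimes B'$, then
$\ts\circ\Phi_B=\Phi_{\tilde B}\circ\tj$.
\item If $B=B^{k,1}\otimes B'$ with $k=n-1,n$, then $\delta_s$ is well defined and
$\lh\circ\Phi_B=\Phi_{B'}\circ\delta_s$.
\end{enumerate}
\end{theorem}

\subsection{The maps in Theorem~\ref{thm:bij}}\label{sec:maps}
The map $\lh$ deletes the leftmost tensor factor, and $\ts$ is induced by the
inclusion $\Bh^{k,1}\subset V\otimes\Bh^{k-1,1}$. For $\beta\in Q_+$, let
$\tj_\beta$ adjoin singular strings of length one with content $\beta$. Put
\[
\beta_k=\alpha_1+\dots+\alpha_k=\om_1+\om_k-\om_{k+1}.
\]
The map $\tj$ in (2) is $\tj_{\beta_{k-1}}$.

The map $\delta$ of~\cite{OSS} selects singular strings as follows. At the nodes
$1,\dots,n-2$ in turn, it takes a shortest one that is at least as long as those
selected so far. It then looks for such a string at each of the nodes $n-1$ and $n$
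independently. If both exist, it continues by the same rule through $n-2,\dots,1$,
using only unselected strings. The selection ends when a required string is missing.
Then $\vL$ is lowered by $\La_1$, the selected strings are shortened by one and made
singular, and all other strings keep their labels. Strings of length zero are always
discarded.

Let $\emb:\C_{\vL}\to\C_{2\vL}$ send $(a,i,y)$ to $(a,2i,2y)$; it doubles the labels
as well. For $k=n-1,n$ put $\beta=\om_1+\om_{n-1}-2\La_k$, which is
$\beta_{n-2}+\alpha_n$ or $\beta_{n-2}+\alpha_{n-1}$ respectively. Then
\begin{equation}\label{eq:ds}
\delta_s=\emb^{-1}\circ\delta\circ(\delta\circ\tj_{\beta_1})\circ\dots\circ
(\delta\circ\tj_{\beta_{n-2}})\circ(\delta\circ\tj_\beta)\circ\emb.
\end{equation}

\subsection{Raising operators}
Let $r\in\C_{\vL}$ with $\ve=\ve_a(r)>0$, and choose a low string at node $a$ of
least length $\ell$. Following~\cite{Sch06}, define $e_ar$ by replacing it with a
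string of length $\ell-1$ and label $1-\ve$. All other strings keep their colabels.
Note that
\begin{equation}\label{eq:e}
P_i(e_ar)=P_i(r)+\chi(i\ge\ell)\,\alpha_a.
\end{equation}
By Lemma~\ref{lem:min} the new colabel is nonnegative and $\C_{\vL}$ is a
precrystal. Its highest elements are the rigged configurations. Its weights lie in
$\vL-Q_+$, so every element can be raised to a highest one. The only dominant weight
in $-Q_+$ is $0$, so the only highest element of $\C_0$ is $\es$. Hence the highest
elements of $B\otimes\C_0$ are the $b\otimes\es$ with $b$ highest.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item An element $r\in\C_{\vL}$ with $\ve_a(r)>0$ is determined by $e_ar$ and
$\ve_a(r)$.
\item If $\vL$ and $\vL+\beta$ are dominant, then
$\tj_\beta:\C_{\vL}\to\C_{\vL+\beta}$ is an injective morphism.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In $e_ar$ the strings at node $a$ of length at least $\ell$ have labels at least
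$2-\ve$. So $\ell-1$ is the greatest length of a string at node $a$ with label
$1-\ve$, or $0$ if there is none. Knowing $\ell$, we recover $r$.

(2) The $P_i$ do not change. A new string at node $a$ has label $p_1^{(a)}$. By
Lemma~\ref{lem:min} it does not change $\ve_a$, and it is low only if $r$ already
has a low string of length one at node $a$. So $e_a$ can always be taken to act on
an old string.
\end{proof}

\subsection{Removal of a minuscule factor}
Fix $\om\in\{\La_1,\La_{n-1},\La_n\}$.

\begin{definition}
Let $r,\rt\in\C$. A \emph{link} from $r$ to $\rt$ consists of a sequence
$\om=\gamma_0,\gamma_1,\dots$ in $W\om$ and a division of the strings of $r$ into
\emph{active} and \emph{passive} ones, such that:
\begin{enumerate}
\item[(L1)] the active strings are singular, and those of length $i$ have content
$d_i=\gamma_{i-1}-\gamma_i$;
\item[(L2)] $\rt$ arises from $r$ by replacing each active $(a,i,0)$ with
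$(a,i-1,0)$ and each passive $(a,i,y)$ with $(a,i,y-(\alpha_a\mid\gamma_i))$.
\end{enumerate}
The eventual value $\gamma$ of the $\gamma_i$ is the \emph{limit} of the link.
\end{definition}

The strings of $\rt$ inherit the names active and passive. The definition does not
involve $\vL$. If we regard $r$ as an element of $\C_{\vL+\om}$ and $\rt$ as an
element of $\C_{\vL}$, then
\begin{equation}\label{eq:vac}
P_i(r)-P_i(\rt)=\om-d_1-\dots-d_i=\gamma_i\qquad(i\ge1).
\end{equation}
Thus $\wt(r)=\gamma+\wt(\rt)$, and the rule for passive strings says that they keep
their labels.

\begin{lemma}\label{lem:link}
Every $r\in\C$ has exactly one link to some $\rt\in\C$, and the map
$\Delta_\om:r\mapsto(\gamma,\rt)$ is a bijection $\C\to W\om\times\C$.
\end{lemma}
\begin{proof}
Consider a game played with a weight $\mu\in W\om$ and a finite stock of simple
roots. A move takes a root $\alpha_a$ with $(\alpha_a\mid\mu)=1$ out of the stock and
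subtracts it from $\mu$. Two different playable roots are orthogonal, since otherwise
their sum would be a root pairing with $\mu$ to $2$. So the two moves commute, and
the final position does not depend on the choices. Furthermore, if $\mu'\in W\om$ and
$0\ne d=\mu-\mu'\in Q_+$, then $2(d\mid\mu)=(d\mid d)>0$, so some simple root
occurring in $d$ is playable. By induction one can play from $\mu$ to $\mu'$ using
exactly the roots in $d$.

Given $r$ and $\gamma_{i-1}$, take as stock the singular strings of $r$ of length
$i$. Condition (L1) says that $\gamma_i$ can be reached from $\gamma_{i-1}$. The
colabels in (L2) are nonnegative exactly when no further move is possible. So
$\gamma_i$ must be the final position, and this choice does give a link.

Conversely, given $(\gamma,\rt)$, we must have $\gamma_i=\gamma$ for large $i$. In
the same way, $\gamma_i$ for $i\ge1$ must be the final position of the game in which
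roots are added, played from $\gamma_{i+1}$ with the singular strings of $\rt$ of
length $i$. Finally $d_1=\om-\gamma_1$ lies in $Q_+$ and determines the active
strings of length one.
\end{proof}

We write $\rt=\delta_\om(r)$ and $d_i=d_i(r)$. For $\om=\La_1$ the games select
exactly the strings described in Section~\ref{sec:maps}, so $\delta_{\La_1}=\delta$.

\begin{example}
Let $\om=\La_1$ and $r=\{(1,1,0),(1,2,0),(2,1,1),(2,2,0)\}$. The active strings are
$(1,1,0)$ and $(2,2,0)$. We find $\gamma_1=\epsilon_2$, $\gamma_2=\gamma=\epsilon_3$
and $\rt=\{(1,2,0),(2,1,0),(2,1,0)\}$.
\end{example}

\begin{theorem}\label{thm:delta}
For every dominant $\vL$, the map
$\Delta_\om:\C_{\vL+\om}\to B(\om)\otimes\C_{\vL}$ is an isomorphism of precrystals.
The function $(d_1(r)\mid\vL)$ on $\C_{\vL+\om}$ is invariant under the $e_a$.
\end{theorem}

This theorem is proved in Appendix~\ref{app:delta}.

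\subsection{Removal of a column}
For a product $B$ we define a map $\Delta_B$ on $\C$ recursively. It is $\Delta_\om$
for a minuscule crystal $B(\om)$ and the identity for the empty product, and
\[
\Delta_{B_2\otimes B_1}=(\id\otimes\Delta_{B_1})\circ\Delta_{B_2},\qquad
\Delta_{\Bh^{k+1,1}}=\Delta_{V\otimes\Bh^{k,1}}\circ\tj_{\beta_k}.
\]
These maps do not depend on $\vL$. Once $\Delta_B$ is known to be an isomorphism
onto $B\otimes\C_0$, we put $\Psi(b)=\Delta_B^{-1}(b\otimes\es)$. This is a morphism
$B\to\C_{\vL(B)}$.

\begin{prop}\label{prop:column}\leavevmode
\begin{enumerate}
\item For every product $B$ and dominant $\vL$, the map $\Delta_B$ is an isomorphism
$\C_{\vL+\vL(B)}\to B\otimes\C_{\vL}$.
\item Let $k\le n-2$ and let $c\otimes u_m\in V\otimes B^{k,1}$ be highest. Then
$\Psi(u_m)=\tj_{\om_k-\om_m}(\es)$, and the link of $\Psi(c\otimes u_m)$ for
$\om=\La_1$ has $\gamma_1=c$.
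\item Let $k\le n-2$ and $\Delta_{V\otimes B^{k,1}}(r)=b\otimes r'$, with $b$ in the
classical component of the highest element $c\otimes u_m$. Then
$(d_1(r)\mid\om_k)=(\epsilon_1-c\mid\om_k)$.
\end{enumerate}
\end{prop}
\begin{proof}
By Theorem~\ref{thm:delta} it suffices to prove (1) for $B=\Bh^{k,1}$, and it holds
for $k=1$. We assume it for some $k\le n-2$, and deduce (2) and (3) for $k$ and then
(1) for $k+1$.

By Lemma~\ref{lem:basic}(2), $\tj_{\om_k-\om_m}(\es)$ is a highest element of
$\C_{\om_k}$ of weight $\om_m$. So it equals $\Psi(u_m)$. It has no string at node
$m$, because $(\om_k-\om_m\mid\om_m)=0$. The only root that can be added to the
letter $c$ is $\alpha_m$, and there is none if $c=1$. So no move occurs in the reverse
games of Lemma~\ref{lem:link}, and $\gamma_1=c$. This proves (2).

For (3), raise $r$ to a highest element of
$\C_{\om_1+\om_k}\cong V\otimes B^{k,1}\otimes\C_0$. The result is
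$\Psi(c\otimes u_m)$. By Theorem~\ref{thm:delta} the number $(d_1\mid\om_k)$ does not
change on the way, so (3) follows from (2).

Finally, $\Delta_{\Bh^{k+1,1}}$ is an injective morphism by
Lemma~\ref{lem:basic}(2), and we must find its image. The game for strings of length
one starts by using the nodes $1,2,\dots,k$ in this order. Hence $r$ lies in the
image of $\tj_{\beta_k}$ if and only if $(d_1(r)\mid\om_k)\ge1$. In the notation of
(3) this means $c>k$. By Lemma~\ref{lem:highest} it holds exactly when
$b\in\Bh^{k+1,1}$. So the image is $\Bh^{k+1,1}\otimes\C_{\vL}$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $B,B'$ be products and let $F:\C_{\vL(B)}\to\C_{\vL(B')}$ be a morphism. Then
$\Delta_{B'}\circ F=(\phi\otimes\id)\circ\Delta_B$ for some morphism $\phi:B\to B'$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:column}(1) with $\vL=0$, the map $F$ induces a weight
preserving map from the highest elements of $B$ to those of $B'$. Extend it to a
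morphism $\phi$, component by component. The morphisms $F$ and
$\Delta_{B'}^{-1}\circ(\phi\otimes\id)\circ\Delta_B$ agree on highest elements. By
Lemma~\ref{lem:basic}(1), if they agree on $e_ar$, then they agree on $r$. Hence they
are equal.
\end{proof}

\subsection{Removal of a spinor}

\begin{prop}\label{prop:spin}
For $k=n-1,n$ the map $\delta_s$ is well defined and equals $\delta_{\La_k}$.
\end{prop}
\begin{proof}
Put $\om=\La_k$. Apply Lemma~\ref{lem:rigid} to $B=B^{k,1}\otimes B^{k,1}$,
$B'=V\otimes\Bh^{n-1,1}$ and $F=\tj_\beta$, with $\beta$ as in~\eqref{eq:ds}.
Comparing the components in $\C$ shows that the composite between $\emb^{-1}$ and
$\emb$ in~\eqref{eq:ds} is $\delta_\om^2$. It remains to prove that
$\delta_\om^2\circ\emb=\emb\circ\delta_\om$.

Take the link $(\gamma_i)$ from $r$ to $\rt$. Form $r^\circ$ from $r$ by replacing
each active $(a,i,0)$ with $(a,2i-1,0)$ and each passive $(a,i,y)$ with
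$(a,2i,y+\tilde y)$, where $\tilde y=y-(\alpha_a\mid\gamma_i)$ is its colabel in
$\rt$. Then the sequence $(\gamma_{\lfloor i/2\rfloor})$ gives a link from $\emb(r)$
to $r^\circ$, and $(\gamma_{\lceil i/2\rceil})$ gives a link from $r^\circ$ to
$\emb(\rt)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bij}}
The isomorphism $\Delta_B:\C_{\vL(B)}\to B\otimes\C_0$ restricts to a bijection of
highest elements of weight $\la$. This is a bijection
$\Phi_B:\RC(\la,B)\to\Path(\la,B)$ with inverse $\Psi$. Properties (1) and (2) hold
by the definition of $\Delta_B$, and (3) holds by Proposition~\ref{prop:spin}.
Uniqueness follows by induction, since $\ts$ is injective and a minuscule factor
deleted by $\lh$ is determined by its weight. \qed

\section{Energy and cocharge}\label{sec:stat}

From now on $B=B_L\otimes\dots\otimes B_1$ with $B_j=B^{k_j,1}$. On a single factor,
put $D_{B^{k,1}}=(k-m)/2$ on the component $B(\om_m)$ if $k\le n-2$, and
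$D_{B^{k,1}}=0$ if $k=n-1,n$. The \emph{energy} on $B$ is $D=E_1+\dots+E_L$, where
\begin{equation}\label{eq:D}
E_j=\sum_{i=1}^{j-1}H_iR_{i+1}\cdots R_{j-1}+D_{B_j}\pi_1R_1\cdots R_{j-1}.
\end{equation}
Here $R_i$ and $H_i$ act on the positions $i+1$ and $i$, counted from the right, and
$\pi_1$ takes the rightmost factor. So $E_j$ is collected while $B_j$ is carried to
the right end. The energy is constant on classical components.

For $r\in\C$ let $N_i=\sum_{j\ge i}M_j$, and put
\[
Q(r)=\frac12\sum_{i,j\ge1}\min(i,j)(M_i\mid M_j)=\frac12\sum_{i\ge1}(N_i\mid N_i).
\]
The \emph{cocharge} $\cc(r)$ is $Q(r)$ plus the sum of all labels. Let $\theta$ be
the involution of $\RC(\la,B)$ which exchanges the label and the colabel of every
string, and put $\tilde\Phi=\Phi\circ\theta$.

\begin{theorem}\label{thm:stat}
For all $r\in\RC(\la,B)$ we have $\cc(r)=D(\tilde\Phi(r))$.
\end{theorem}

Let $\ccb(r)$ be $Q(r)$ plus the sum of all colabels. The theorem states that
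$D(b)=\ccb(\Psi(b))$ for every highest $b\in B$. We prove it in this form in
Section~\ref{sec:stat proof}.

\subsection{Fermionic formulas}
Let $m_i^{(a)}$ be the number of parts of length $i$ of $\nu^{(a)}$, and set
\[
X(\la,B)=\sum_{b\in\Path(\la,B)}q^{D(b)},\qquad
M(\la,B)=\sum_\nu q^{Q(\nu)}\prod_{a\in J,\ i\ge1}
\genfrac{[}{]}{0pt}{}{m_i^{(a)}+p_i^{(a)}}{m_i^{(a)}}_q.
\]
The second sum runs over the sequences of partitions $\nu=(\nu^{(a)})_{a\in J}$ of
weight $\la$ with nonnegative vacancy numbers. Each $q$-binomial coefficient is the
generating function of the riggings $J^{(a,i)}$. So Theorems~\ref{thm:bij}
and~\ref{thm:stat} give the fermionic formula.

\begin{theorem}\label{thm:XM}
For every tensor product $B$ of crystals $B^{k,1}$ of type $D_n^{(1)}$ and every
dominant weight $\la$, we have $X(\la,B)=M(\la,B)$.
\end{theorem}

\subsection{The two parts of $T$ on rigged configurations}
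The map $T$ of Lemma~\ref{lem:ground} appends copies of $\ol1\otimes1$ and then
applies $R$-matrices involving $V$. We describe the effect of each operation on
$\Psi$.

For a highest $r\in\C_{\vL}$, let $\bj(r)\in\C_{\vL+2\La_1}$ be obtained by adjoining
strings of length one and label $0$ with content $2\La_1\in Q_+$. The vacancy numbers
do not change. As they are nonnegative, $\bj(r)$ is well defined and highest.

\begin{lemma}\label{lem:bj}
If $b\in B$ is highest, then $\Psi(b\otimes\ol1\otimes1)=\bj(\Psi(b))$.
\end{lemma}
\begin{proof}
Consider a link from a highest $r$ to $\rt$. Then $\rt$ is highest too, by
Theorem~\ref{thm:delta}. Adjoining the new strings as passive ones gives a link from
$\bj(r)$ to $\bj(\rt)$ with the same limit. Also $\bj$ commutes with the maps
$\tj_{\beta_k}$. Hence $\Delta_B(\bj(\Psi(b)))=b\otimes\bj(\es)$. Finally
$\bj(\es)=\Psi(\ol1\otimes1)$, since $\C_{2\La_1}$ has only one highest element of
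weight $0$.
\end{proof}

\begin{lemma}\label{lem:R}
Applying $R$ to two adjacent factors of $b\in B$, one of which lies in $V$, does not
change $\Psi(b)$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:rigid} with $F=\id$ gives a classical isomorphism
$\rho:V\otimes B^{k,1}\to B^{k,1}\otimes V$ with
$\Delta_{B^{k,1}\otimes V}=(\rho\otimes\id)\circ\Delta_{V\otimes B^{k,1}}$ on all of
$\C$. So $\rho$ preserves $\Psi$ wherever it is applied in a product, and we must
show that $\rho=R$.

The two maps agree on every classical component of multiplicity one. This settles
$k=1,n-1,n$. For the other $k$, Lemma~\ref{lem:highest} shows that the only highest
elements sharing a weight are $\ol m\otimes u_m$ and $(m-1)\otimes u_{m-2}$, of weight
$\om_{m-1}$, where $m\ge2$. Of the two highest elements of this weight in
$B^{k,1}\otimes V$, exactly one lies in $B(\om_{m-2})\otimes V$. Call it $x\otimes1$.
It suffices to show that both maps send $\ol m\otimes u_m$ to $x\otimes1$.

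By weight, $R(1\otimes u_m)=u_m\otimes1$. Applying $e_0$ and using
Lemma~\ref{lem:e0}, we get
\[
R(\ol2\otimes u_m)=e_0u_m\otimes1\in B(\om_{m-2})\otimes V.
\]
Since $e_{m-1}\cdots e_2(\ol2\otimes u_m)=\ol m\otimes u_m$, the claim holds for $R$.

We have $\Psi(x\otimes1)=\Psi(x)$, because $\Psi(1)=\es$. By weight, $x$ is raised to
$u_{m-2}$ by operators $e_a$ with $a\le m-2$, and these do not alter the strings at
node $m-1$. So $\Psi(x\otimes1)$ contains the string $(m-1,1,0)$, as $\Psi(u_{m-2})$
does by Proposition~\ref{prop:column}(2). By the same proposition, the link of
$\Psi((m-1)\otimes u_{m-2})$ has $\gamma_1=\epsilon_{m-1}$. This configuration cannot
contain $(m-1,1,0)$, since that string would allow a further move. Therefore
$\rho((m-1)\otimes u_{m-2})\ne x\otimes1$, and the claim holds for $\rho$.
\end{proof}

\subsection{Changes of the statistics}

\begin{lemma}\label{lem:cc}\leavevmode
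\begin{enumerate}
\item For $r\in\C$ we have $\ccb(r)-\ccb(\delta(r))=(N_1(r)\mid\La_1)$.
\item For highest $r\in\C_{\vL}$ we have $\ccb(\bj(r))-\ccb(r)=2+2(\La_1\mid\vL)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The link replaces $N_i$ with $N_i-d_i$, and its passive strings of length $i$
have content $N_i-N_{i+1}-d_i$. So the difference is
\[
\sum_{i\ge1}\Bigl((N_i\mid d_i)-\tfrac12(d_i\mid d_i)
+(N_i-N_{i+1}-d_i\mid\gamma_i)\Bigr).
\]
Since $\gamma_{i-1}=\gamma_i+d_i$ and $\gamma_i$ have the same norm, we have
$\frac12(d_i\mid d_i)+(d_i\mid\gamma_i)=0$. The $i$-th term is therefore
$(N_i\mid\gamma_{i-1})-(N_{i+1}\mid\gamma_i)$, and the sum telescopes.

(2) The term $Q$ grows by $2+(2\La_1\mid N_1)$, and the new colabels add up to
$(2\La_1\mid P_1)=(2\La_1\mid\vL-N_1)$.
\end{proof}

\begin{lemma}\label{lem:D}
If $b\in B$ and $\ve_0(b)\ge2$, then $D(e_0b)=D(b)+1$.
\end{lemma}
\begin{proof}
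Carry the factor $B_j$ to the right as in~\eqref{eq:D}. Let $\eta_i=1$ if $e_0$ acts
on the carried factor when it is in position $i$, and $\eta_i=0$ otherwise.
By~\eqref{eq:H}, applying $e_0$ changes the $H_i$ term of $E_j$ by
$\eta_{i+1}-\eta_i$. If $\eta_1=1$, the rightmost factor has $\ve_0\ge2$
by~\eqref{eq:tensor}. So by Lemma~\ref{lem:e0} the last term of $E_j$ changes by
$\eta_1$. In total $E_j$ changes by $\eta_j$, which is $1$ for the factor of $b$ on
which $e_0$ acts and $0$ for all others.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stat}}\label{sec:stat proof}
For a highest element $b$ of any tensor product of crystals $B^{k,1}$, put
\[
G(b)=D(b)-\ccb(\Psi(b)).
\]
The element of maximal weight has energy $0$ and empty configuration, so $G$ vanishes
on it. It is thus enough to show that $G$ is constant on the highest elements of $B$.
Fix $K$ as large as Lemma~\ref{lem:ground} requires.

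The map $T$ sends steps to steps. By Lemma~\ref{lem:D} and (G), the difference
$D(T(b))-D(b)$ is independent of $b$. For highest $b$, Lemmas~\ref{lem:bj}
and~\ref{lem:R} give $\Psi(T(b))=\bj^K(\Psi(b))$. By Lemma~\ref{lem:cc}(2), it follows
that $G(T(b))-G(b)$ is independent of $b$. It remains to show that $G(T(b))$ is
independent of $b$.

Write $T(b)=v_{2K}\otimes\dots\otimes v_1\otimes b^\circ$ with $v_1=v_1^\circ$. Put
$z_s=v_s\otimes\dots\otimes v_1\otimes b^\circ$ and $r_s=\Psi(z_s)$, so that
$r_{s-1}=\delta(r_s)$. The difference $D(z_s)-D(z_{s-1})$ is the term~\eqref{eq:D}
belonging to $v_s$, and $R$ is the identity on $V\otimes V$. Hence for $s\ge2$
\[
D(z_s)-2D(z_{s-1})+D(z_{s-2})=H(v_s\otimes v_{s-1}).
\]
On the other side, Lemma~\ref{lem:cc}(1) gives
\[
\ccb(r_s)-2\,\ccb(r_{s-1})+\ccb(r_{s-2})
=(N_1(r_s)-N_1(r_{s-1})\mid\La_1)=(d_1(r_s)\mid\La_1).
\]
By Proposition~\ref{prop:column}(3) with $k=1$, the last number is $0$, $1$ or $2$
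according as $v_s\otimes v_{s-1}$ lies in the component of $1\otimes1$, $2\otimes1$
or $\ol1\otimes1$. These are also the values of $H$, by~\eqref{eq:H}. Indeed,
$e_0(1\otimes1)=\ol2\otimes1$ lies in the component of $2\otimes1$, and
$e_0(2\otimes1)=\ol1\otimes1$.

So the numbers $G(z_s)$ form an arithmetic progression. Its first two terms
$G(b^\circ)$ and $G(v_1^\circ\otimes b^\circ)$ do not depend on $b$. Hence neither
does $G(z_{2K})=G(T(b))$. \qed

\appendix

\section{Proof of Theorem~\ref{thm:delta}}\label{app:delta}

By Lemma~\ref{lem:link} and~\eqref{eq:vac}, the map $\Delta_\om$ is a weight
preserving bijection. Fix a link from $r\in\C_{\vL+\om}$ to $\rt\in\C_{\vL}$ with
limit $\gamma$, and write $P_i=P_i(r)$ and $\tilde P_i=P_i(\rt)$. Let $U_i$ be the
content of the passive strings of length $i$, so that
$M_i(r)=U_i+\gamma_{i-1}-\gamma_i$. Substituting this and~\eqref{eq:vac}
into~\eqref{eq:convex} for $r$ gives
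\begin{equation}\label{eq:key}
P_i+\tilde P_i-\tilde P_{i-1}-P_{i+1}=\chi(i=1)\vL-U_i\qquad(i\ge1).
\end{equation}

Fix a node $a$, and let $p_i$ and $\pt_i$ be the vacancy numbers of $r$ and $\rt$ at
this node, with limits $p_\infty$ and $\pt_\infty$. For $i\ge1$ we have
$p_i-\pt_i=(\alpha_a\mid\gamma_i)\in\{0,\pm1\}$. If there is no passive string of
length $i$ at node $a$, then~\eqref{eq:key} gives
\begin{equation}\label{eq:ineq}
p_i+\pt_i\ge\pt_{i-1}+p_{i+1}.
\end{equation}
Equality here forces that there is no passive string of length $i$ at a neighbor of
$a$ either, and for $i=1$ it forces $(\alpha_a\mid\vL)=0$.

\subsection*{Preservation of $\ve_a$}
We first show that
\begin{equation}\label{eq:eps}
\ve_a(r)=\max\{\ve_a(\rt),-p_\infty\}.
\end{equation}
Let $t\ge0$ and suppose that one of the two sides is at most $t$. Then all passive
labels at node $a$ are at least $-t$. For every $i\ge1$ it follows that
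\[
\pt_{i-1}\ge-t\ \text{ and }\ p_{i+1}\ge-t\quad\Longrightarrow\quad
p_i\ge-t\ \text{ and }\ \pt_i\ge-t.
\]
Indeed, if there is a passive string of length $i$ at node $a$, both numbers are at
least its label. Otherwise use~\eqref{eq:ineq} and $|p_i-\pt_i|\le1$.

If $\ve_a(r)\le t$, then all $p_i\ge-t$ by Lemma~\ref{lem:min}, and upward induction
from $\pt_0=0$ gives $\pt_i\ge-t$ for all $i$. If the right side of~\eqref{eq:eps} is
at most $t$, then all $\pt_i\ge-t$, and downward induction from $p_\infty$ gives
$p_i\ge-t$ for all $i$. The labels of active strings are vacancy numbers, so in both
cases the other side is at most $t$ too. This proves~\eqref{eq:eps}.

By~\eqref{eq:tensor},
$\ve_a(\gamma\otimes\rt)=\max\{\ve_a(\rt),\ve_a(\gamma)-\pt_\infty\}$. If
$(\alpha_a\mid\gamma)=-1$, the second entry is $-p_\infty$. Otherwise it is
$-\pt_\infty$, and $-p_\infty\le-\pt_\infty\le\ve_a(\rt)$. In both cases
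$\ve_a(\gamma\otimes\rt)=\ve_a(r)$.

\subsection*{Commutation with $e_a$}
Let $\ve=\ve_a(r)>0$. From now on, a string of $r$ or of $\rt$ is called low if it
is at node $a$ and has label $-\ve$. Let $\ell$ and $\lt$ be the least lengths of a
low string in $r$ and $\rt$, with $\lt=\infty$ if $\rt$ has none. Put $q_i=p_i+\ve$
and $\qt_i=\pt_i+\ve$. By Lemma~\ref{lem:min} these numbers are nonnegative, and
$\qt_i\ge1$ for $i<\lt$. A low string of length $i$ in $r$ is singular exactly when
$q_i=0$, and likewise for $\rt$. Everything follows from one observation.
\begin{enumerate}
\item[($*$)] Let $1\le i\le\lt$ be finite. Suppose that $\min(q_i,\qt_i)=0$ and that
no passive string of length $i$ is low. Then
\[
q_i+\qt_i=1,\qquad\qt_{i-1}=1,\qquad q_{i+1}=0.
\]
Moreover there is no passive string of length $i$ at $a$ or at a neighbor of $a$,
and $(\alpha_a\mid\vL)=0$ if $i=1$.
\end{enumerate}
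To see this, note that a passive string of length $i$ at node $a$ would be low.
So~\eqref{eq:ineq} applies and gives $1\ge q_i+\qt_i\ge\qt_{i-1}+q_{i+1}\ge1$, with
equality throughout.

Let $r'=e_ar$ and $\gamma'\otimes\rt'=e_a(\gamma\otimes\rt)$. By~\eqref{eq:tensor},
$e_a$ acts on $\rt$ if $\lt<\infty$ and on $\gamma$ otherwise. Put
\[
\gamma_i'=\gamma_i+\bigl(\chi(i\ge\ell)-\chi(i\ge\lt)\bigr)\alpha_a.
\]
This sequence has limit $\gamma'$, and $\gamma_i'=P_i(r')-P_i(\rt')$ for $i\ge1$
by~\eqref{eq:e}. By Lemma~\ref{lem:link} it suffices to make it into a link from $r'$
to $\rt'$.

Strings on which $e_a$ acts in neither configuration keep their colabels, and we let
them keep their status. We shall see that ($*$) applies to every $i$ with
$\gamma_i'\ne\gamma_i$. The passive strings of such a length lie at nodes orthogonal
to $\alpha_a$, so they still satisfy (L2). It remains to check that
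$\gamma_i'\in W\om$ and to assign a status to the strings on which $e_a$ acts.

\emph{Case 1: $\ell=\lt$.} Some passive string of length $\ell$ is low. Otherwise the
low strings of this length in $r$ and $\rt$ would be active, so that
$q_\ell=\qt_\ell=0$, contrary to ($*$). Let $e_a$ act on this string in both
configurations. It receives the same label in both and stays passive.

\emph{Case 2: $\lt<\ell$.} A low string of length $\lt$ in $\rt$ is active, so
$\qt_{\lt}=0$. By ($*$) we have $q_{\lt}=\qt_{\lt-1}=1$ and $q_{\lt+1}=0$. So this
string comes from a low string of $r$, and $\ell=\lt+1$. Let $e_a$ act on it in both
configurations. It is again singular in both, since $q_{\lt}=\qt_{\lt-1}=1$, and it
stays active. This moves $\alpha_a$ from $d_\ell$ to $d_{\lt}$, as (L1) requires.
Also $(\alpha_a\mid\gamma_{\lt})=1$, so $\gamma'_{\lt}\in W\om$.

\emph{Case 3: $\ell<\lt$.} No passive string of length less than $\lt$ is low. So a
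low string of length $\ell$ in $r$ is active, and $q_\ell=0$. By induction on $i$,
($*$) applies for all $\ell\le i<\lt$ and gives $q_i=q_{i+1}=0$ and $\qt_i=1$. Thus
$(\alpha_a\mid\gamma_i)=-1$ and $\gamma_i'\in W\om$. The string on which $e_a$ acts
in $r$ has length $\ell-1$ and label $1-\ve$ in $r'$. It has the same length and
label in $\rt$ and $\rt'$, because $\qt_{\ell-1}=1$ by ($*$). Declare it passive.
This removes $\alpha_a$ from $d_\ell$, as (L1) requires, and finishes the case
$\lt=\infty$.

If $\lt<\infty$, then $q_{\lt}=0$. Some passive string of length $\lt$ is low, since
otherwise $\qt_{\lt}=0$, contrary to ($*$). This string is singular in $r$ and $r'$.
Let $e_a$ act on it in $\rt$. It then has length $\lt-1$ and is singular, because
$\qt_{\lt-1}=1$. Declare it active. This adds $\alpha_a$ to $d_{\lt}$, as (L1)
requires.

In all cases $\Delta_\om(e_ar)=e_a\Delta_\om(r)$. Finally, if $\gamma_1'\ne\gamma_1$,
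then ($*$) applies to $i=1$. In that case $d_1$ changes by $\pm\alpha_a$ and
$(\alpha_a\mid\vL)=0$. So $(d_1\mid\vL)$ is invariant. \qed

\begin{thebibliography}{99}

\bibitem{DS} L.~Deka and A.~Schilling,
\emph{New fermionic formula for unrestricted Kostka polynomials},
J. Combin. Theory Ser. A \textbf{113} (2006), 1435--1461; arXiv:math/0509194.

\bibitem{FOS} G.~Fourier, M.~Okado and A.~Schilling,
\emph{Perfectness of Kirillov--Reshetikhin crystals for nonexceptional types},
Contemp. Math. \textbf{506} (2010), 127--143.

\bibitem{FSS} G.~Fourier, A.~Schilling and M.~Shimozono,
\emph{Demazure structure inside Kirillov--Reshetikhin crystals},
J. Algebra \textbf{309} (2007), 386--404.

\bibitem{HKOTT} G.~Hatayama, A.~Kuniba, M.~Okado, T.~Takagi and Z.~Tsuboi,
\emph{Paths, crystals and fermionic formulae},
MathPhys Odyssey 2001, Birkh\"auser, 2002, 205--272.

\bibitem{HKOTY} G.~Hatayama, A.~Kuniba, M.~Okado, T.~Takagi and Y.~Yamada,
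\emph{Remarks on fermionic formula},
Contemp. Math. \textbf{248} (1999), 243--291.

\bibitem{KMN1} S.-J.~Kang, M.~Kashiwara, K.~C.~Misra, T.~Miwa, T.~Nakashima and
A.~Nakayashiki, \emph{Affine crystals and vertex models},
Internat. J. Modern Phys. A \textbf{7}, Suppl. 1A (1992), 449--484.

\bibitem{KMN2} S.-J.~Kang, M.~Kashiwara, K.~C.~Misra, T.~Miwa, T.~Nakashima and
A.~Nakayashiki, \emph{Perfect crystals of quantum affine Lie algebras},
Duke Math. J. \textbf{68} (1992), 499--607.

\bibitem{KN} M.~Kashiwara and T.~Nakashima,
\emph{Crystal graphs for representations of the $q$-analogue of classical Lie
algebras}, J. Algebra \textbf{165} (1994), 295--345.

\bibitem{KKR} S.~V.~Kerov, A.~N.~Kirillov and N.~Yu.~Reshetikhin,
\emph{Combinatorics, the Bethe ansatz and representations of the symmetric group},
J. Soviet Math. \textbf{41} (1988), 916--924.

\bibitem{KR} A.~N.~Kirillov and N.~Yu.~Reshetikhin,
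\emph{The Bethe ansatz and the combinatorics of Young tableaux},
J. Soviet Math. \textbf{41} (1988), 925--955.

\bibitem{KSS} A.~N.~Kirillov, A.~Schilling and M.~Shimozono,
\emph{A bijection between Littlewood--Richardson tableaux and rigged configurations},
Selecta Math. \textbf{8} (2002), 67--135.

\bibitem{Ko} Y.~Koga,
\emph{Level one perfect crystals for $B_n^{(1)}$, $C_n^{(1)}$, and $D_n^{(1)}$},
J. Algebra \textbf{217} (1999), 312--334.

\bibitem{Na} K.~Naoi,
\emph{Fusion products of Kirillov--Reshetikhin modules and the $X=M$ conjecture},
Adv. Math. \textbf{231} (2012), 1546--1571.

\bibitem{OSSS} M.~Okado, R.~Sakamoto, A.~Schilling and T.~Scrimshaw,
\emph{Type $D_n^{(1)}$ rigged configuration bijection},
J. Algebraic Combin. \textbf{46} (2017), 341--401.

\bibitem{OSa} M.~Okado and N.~Sano,
\emph{KKR type bijection for the exceptional affine algebra $E_6^{(1)}$},
Contemp. Math. \textbf{565} (2012), 227--242.

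\bibitem{OSS} M.~Okado, A.~Schilling and M.~Shimozono,
\emph{A crystal to rigged configuration bijection for nonexceptional affine
algebras}, Algebraic Combinatorics and Quantum Groups, World Scientific, 2003,
85--124.

\bibitem{Sak} R.~Sakamoto,
\emph{Rigged configurations and Kashiwara operators},
SIGMA \textbf{10} (2014), 028.

\bibitem{SaSc} B.~Salisbury and T.~Scrimshaw,
\emph{Rigged configurations and the $*$-involution},
Lett. Math. Phys. \textbf{108} (2018), 1985--2007.

\bibitem{Sch05} A.~Schilling,
\emph{A bijection between type $D_n^{(1)}$ crystals and rigged configurations},
J. Algebra \textbf{285} (2005), 292--334. Our references are to arXiv:math/0406248.

\bibitem{Sch06} A.~Schilling,
\emph{Crystal structure on rigged configurations},
Int. Math. Res. Not. (2006), Art. ID 97376.

\bibitem{ST} A.~Schilling and P.~Tingley,
\emph{Demazure crystals, Kirillov--Reshetikhin crystals, and the energy function},
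Electron. J. Combin. \textbf{19} (2012), no.~2, P4.

\bibitem{Scr} T.~Scrimshaw,
\emph{Uniform description of the rigged configuration bijection},
Selecta Math. \textbf{26} (2020), Paper No.~42.

\end{thebibliography}

\end{document}
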